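# Two-Qubit Unsteerability under General Measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

An entangled state is unsteerable if one fixed ensemble of hidden states explains everything that one party can prepare for the other. Bowles, Hirsch, Quintino and Brunner (2016) gave a closed-form sufficient condition for this that applies to any two-qubit state, but their model covers projective measurements only. We prove that the same condition, with no loss in any parameter, guarantees unsteerability under all POVMs. Equivalently, for every two-qubit state, the uniform ensemble explains all POVMs as soon as it explains all projective measurements. The result follows from a sharp inequality: a centered distribution in the unit ball of $\mathbb R^3$ with $\mathbb E[1/(1-|r|)]\le 2$ is dominated in convex order by the uniform distribution on the sphere. The inequality also gives an unsteerability criterion for an untrusted party of any dimension, and a joint measurability criterion for qubit POVMs with any number of outcomes.

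## 1 Introduction

Steering is the form of quantum correlation that lets Bob certify entanglement without trusting Alice's device [1, 2]. To show that a state is steerable, it is enough to exhibit a few measurements. To show that it is not, one must construct a *local hidden state* (LHS) model that handles every measurement Alice could perform.

The class of measurements matters. A projective measurement on a qubit has two outcomes, and each hidden state only has to choose between them. A general measurement (POVM) has more outcomes, which compete for the same hidden states. Werner's model [3] handles projective measurements on the two-qubit Werner state up to visibility $1/2$. For POVMs, Barrett [4] reached $5/12$, and the gap was closed only in 2024 [5, 6].

Bowles, Hirsch, Quintino and Brunner [7] extended Werner's projective model to states without any symmetry. Bring a two-qubit state to the form in which Bob's marginal is maximally mixed, and let $a$ be Alice's Bloch vector and $T$ the correlation matrix. They showed that Alice cannot steer with projective measurements if

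$$
(a\cdot n)^2+2|Tn|\le 1\qquad\text{for every unit vector } n. \tag{1}
$$

To our knowledge, whether (1) also excludes steering by POVMs has remained open. The case $a=0$, $T=-\tfrac12\mathbb 1$ is the Werner problem above. A counterexample would refute the conjecture of Nguyen, Nguyen and Gühne [8] that POVMs never help to steer two qubits. In this paper, we settle the question affirmatively.

### 1.1 Our Contribution

Our main result (Theorem 2) is that (1) implies an LHS model for *all* POVMs. The hidden states are uniform on the Bloch sphere, and (1) is also necessary for this ensemble to work.

Conceptually, we replace the competition among outcomes by a single budget. An outcome that has probability $w$ and leaves Bob with Bloch vector $r$ is charged $w/(1-|r|)$. The uniform ensemble explains every measurement whose total charge is at most $2$ (Theorem 1). The constant is optimal, and the statement depends neither on the number of outcomes nor on Alice's dimension.

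Technically, we bound every convex function on the ball by an affine function plus a multiple of $1/(1-|r|)$. The coefficients are explicit and *independent of the measurement*, so the outcomes can be treated one at a time. The proof needs no computer assistance.

Condition (1) is not necessary for unsteerability, and we do not resolve the conjecture of [8] for states that violate it.

### 1.2 Related Work

One line of work converts projective models into POVM models at a price. The state is either mixed with product states [9, 10] or depolarized until POVMs can be simulated projectively [11]. Both methods change the state.

A second line proves exact equivalence for symmetric families. Zhang and Chitambar [5] and Renner [6] treat two-qubit Werner states. Zhang [12] and Zhang, Kwek and Chen [13] treat all Bell-diagonal states, which is the case $a=0$. Their criterion is exact, and hence stronger than (1) on that family. Zhang and Chen [14] treat Werner states in every dimension.

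The closest work concerns $a\ne0$. Zhang [12] obtains a sufficient condition for POVMs from an asymmetric ensemble; see also [15]. We do not claim that (1) contains these conditions. Song and Bae [16] show that a sufficiently strong filter of the untrusted party makes any full-rank state unsteerable under all POVMs. They also treat all POVMs for a class of axially symmetric states, and prove that filtered Werner states of visibility at most $1/2$ are unsteerable. Their results overlap with our Corollary 1. Theorem 2 assumes no symmetry.

Two of our tools are classical. The passage from response functions to convex functions is the comparison theorem of Blackwell [17] and Strassen [18]. Choosing a majorant by a double-root condition is standard in moment problems, for example in Scarf's bound [19].

## 2 Problem Statement

Let $\vec\sigma$ be the vector of Pauli matrices, and let $\mu$ be the uniform probability measure on the unit sphere $S^2$. Alice and Bob share a state $\rho$, and Bob holds a qubit. All POVMs have finitely many outcomes. If Alice measures $(E_i)_i$, outcome $i$ leaves Bob with

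$$
\operatorname{tr}_A[(E_i\otimes\mathbb 1)\rho]=\tfrac{w_i}{2}(\mathbb 1+r_i\cdot\vec\sigma).
$$

We discard outcomes with $w_i=0$, and call $(w_i,r_i)_i$ the *steered ensemble*.

**Definition 1 (Explanation).** A probability measure $\nu$ on the unit ball *explains* $(w_i,r_i)_i$ if there are measurable functions $q_i\ge0$ with $\sum_iq_i=1$ and

$$
\int q_i\,d\nu=w_i,\qquad \int q_i(s)\,s\,d\nu(s)=w_ir_i\qquad\text{for all } i.
$$

The state is *unsteerable* for a class of Alice's measurements if a single $\nu$ explains the steered ensembles of all of them.

If Bob's marginal $\rho_B$ is pure, then $\rho$ is a product state. Otherwise, we apply the filter $\rho_B^{-1/2}$ on Bob's side. An invertible filter maps hidden states to hidden states and keeps the functions $q_i$, so it does not affect steerability [7, 10]. We therefore assume $\rho_B=\mathbb 1/2$. Every steered ensemble is then *centered*, meaning that $\sum_iw_i=1$ and $\sum_iw_ir_i=0$. For two qubits, this gives the *canonical form*

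$$
\rho=\tfrac14\Big(\mathbb 1\otimes\mathbb 1+a\cdot\vec\sigma\otimes\mathbb 1+\sum_{j,k}T_{kj}\,\sigma_j\otimes\sigma_k\Big).
$$

In this form, the effect $p(\mathbb 1+n\cdot\vec\sigma)$ produces

$$
w=p(1+a\cdot n),\qquad wr=p\,Tn. \tag{2}
$$

One might hope that any $\nu$ that explains all projective measurements also explains all POVMs. The following example shows otherwise, so a proof must use the shape of $\mu$.

**Example 1.** Let $v_1,v_2,v_3$ be equatorial unit vectors at mutual angles $120^\circ$. Let $\nu$ put mass $1/6$ on each $v_j$ and mass $1/2$ on the origin. Take $a=0$ and $T=\operatorname{diag}(t,t,0)$ with $t=\sqrt3/6$.

To explain the projective measurement along $n$, we need a function $g=q_+-q_-$ with $|g|\le1$, $\int g\,d\nu=0$ and $\int g\,s\,d\nu=Tn$. The choice $g(0)=-\frac13\sum_jg(v_j)$ meets the first equation. The vectors $\frac16\sum_jg(v_j)v_j$ fill a hexagon of inradius $t$, so the second equation can be met too.

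Now consider the POVM with effects $\frac13(\mathbb 1-v_j\cdot\vec\sigma)$. By (2), $\sum_j(-v_j)\cdot w_jr_j=t$. Any explanation by $\nu$ would bound this sum by $\int\max_j(-v_j\cdot s)\,d\nu=1/4<t$.

## 3 Our Approach: A Budget for the Uniform Ensemble

We begin with the constraint on a single outcome.

**Observation 1.** If $\mu$ explains $(w_i,r_i)_i$, then $w_i\le1-|r_i|$ for every $i$.

Thus $w_i/(1-|r_i|)$ is the weight of outcome $i$, relative to the largest weight that $\mu$ could give to its Bloch vector.

**Definition 2 (Cost).** The *cost* of an ensemble is $\sum_i w_i/(1-|r_i|)$. It is infinite if some $|r_i|=1$.

### 3.1 An Auxiliary Inequality for Convex Functions

The next observation removes the response functions from the problem.

**Observation 2.** If $\sum_iw_if(r_i)\le\int f\,d\mu$ for every convex $f:\mathbb R^3\to\mathbb R$, then $\mu$ explains $(w_i,r_i)_i$.

For such an $f$ and $R\in[0,1]$, let

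$$
M_R(f)=\int f(Rs)\,d\mu(s),\qquad V_R(f)=\int f(Rs)\,s\,d\mu(s).
$$

Define a vector $b(f)$ and a scalar $c(f)$ by

$$
b(f)=V_1(f)+\int_0^1V_R(f)\,\frac{16R^3(5-R^2)}{(1+R^2)^4}\,dR,
$$

$$
c(f)=\int_0^1\big(M_1(f)-M_R(f)\big)\,\frac{48R^2(1-R^2)}{(1+R^2)^4}\,dR.
$$

The function $R\mapsto M_R(f)$ extends to an even convex function on $\mathbb R$, so it is nondecreasing on $[0,1]$. Hence $c(f)\ge0$.

**Lemma 1 (Majorant lemma).** For every convex $f:\mathbb R^3\to\mathbb R$ and every $r$ with $|r|<1$,

$$
f(r)\le\int f\,d\mu+b(f)\cdot r+\frac{c(f)}2\left(\frac1{1-|r|}-2\right). \tag{3}
$$

**Proof Overview of Lemma 1.** The right side of (3) is the integral of $f$ against a signed measure that is symmetric about the axis through $r$. We may therefore assume that $f$ has the same symmetry. Integration by parts then splits the integral into two terms.

The first term involves only the values of $f$ on the axis. The weights in $b$ and $c$ are chosen so that its kernel has a second antiderivative with a double root, and one-dimensional convexity shows that the term is at least $f(r)$.

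The second term involves the growth of $f$ away from the axis. Its kernel can change sign, but we show that all its tail integrals are nonnegative. This is enough, because the slope of $f$ increases with the distance from the axis. The full proof is in Appendices A–C. ∎

### 3.2 Explaining All POVMs

**Theorem 1.** The uniform measure $\mu$ explains every centered ensemble of cost at most $2$.

*Proof.* Apply (3) at $r_i$, multiply by $w_i$, and sum over $i$. The term with $b(f)$ vanishes because the ensemble is centered. The term with $c(f)$ is nonpositive because $c(f)\ge0$ and the cost is at most $2$. Observation 2 completes the proof. ∎

The constant cannot be raised, even if $\mu$ is replaced by another measure. Indeed, projective measurements on the Werner state of visibility $p$ produce ensembles of cost $1/(1-p)$, and they steer whenever $p>1/2$ [1].

We can now state the main result.

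**Theorem 2.** For a two-qubit state in canonical form, the following are equivalent.

1. Condition (1) holds.
2. The measure $\mu$ explains every projective measurement of Alice.
3. The measure $\mu$ explains every POVM of Alice.

In particular, a state whose canonical form satisfies (1) is unsteerable from Alice to Bob under all POVMs. It therefore violates no Bell inequality, whatever POVMs the two parties use.

*Proof.* Clearly 3 implies 2. Suppose that 2 holds, and put $x=a\cdot n$. The projector along $n$ has $w=(1+x)/2$ and $wr=Tn/2$. Observation 1 gives

$$
|Tn|/2\le w(1-w)=(1-x^2)/4,
$$

which is (1). If $w=0$, positivity of $\rho$ forces $Tn=0$, and (1) holds as well.

Suppose that 1 holds. Every POVM is obtained by merging outcomes of a rank-one POVM, and merging outcomes adds their response functions. We may thus take $E_i=p_i(\mathbb 1+n_i\cdot\vec\sigma)$, with $|n_i|=1$ and $\sum_ip_i=1$. Put $x_i=a\cdot n_i$. For every outcome with $w_i>0$, (1) and (2) give

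$$
|r_i|=\frac{|Tn_i|}{1+x_i}\le\frac{1-x_i}2,
\qquad\text{so}\qquad
\frac{w_i}{1-|r_i|}\le\frac{p_i(1+x_i)}{(1+x_i)/2}=2p_i.
$$

The cost is at most $2$, and Theorem 1 yields 3.

Finally, an LHS model becomes a local hidden variable model when Bob applies the Born rule to the hidden state. ∎

## 4 One-Way Steering, Higher Dimensions and Joint Measurability

We give three consequences, which are proved in Appendix D. The first is that the one-way steering region of [7] is valid, unchanged, for POVMs. Let $|\psi_\theta\rangle=\cos\theta|00\rangle+\sin\theta|11\rangle$, and let $\rho_\theta$ be its marginal.

**Corollary 1.** Let $1/2<p<1$ and $0<\theta\le\pi/4$ satisfy

$$
\cos^2 2\theta\ge\frac{2p-1}{(2-p)p^3}.
$$

With the state $p|\psi_\theta\rangle\langle\psi_\theta|+(1-p)\rho_\theta\otimes\mathbb 1/2$, Bob can steer Alice by projective measurements, and Alice cannot steer Bob by any POVMs.

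Theorem 1 does not require Alice to hold a qubit. For a unit vector $\psi\in\mathbb C^d$, write $\tau_\psi=\operatorname{tr}_A[(|\psi\rangle\langle\psi|\otimes\mathbb 1)\rho]$.

**Corollary 2.** Let $\rho$ be a state on $\mathbb C^d\otimes\mathbb C^2$ with $\rho_B=\mathbb 1/2$. If

$$
\lambda_{\min}(\tau_\psi)\ge\tfrac d4(\operatorname{tr}\tau_\psi)^2\qquad\text{for every unit vector }\psi,
$$

then Alice cannot steer Bob by any POVMs.

For $d=2$, this condition is exactly (1).

A family of POVMs is *jointly measurable* if all its members are classical post-processings of one POVM.

**Corollary 3.** The family of all qubit POVMs with positive definite effects and

$$
\sum_i\frac{(\operatorname{tr}E_i)^2}{\lambda_{\min}(E_i)}\le8
$$

is jointly measurable. Consequently, a qubit channel acting on Bloch vectors by $s\mapsto Ds+t$ breaks the incompatibility of all POVMs if $(t\cdot n)^2+2|D^{\mathsf T}n|\le1$ for every unit vector $n$.

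## 5 Conclusion and Open Problems

We showed that POVMs and projective measurements are equally hard to explain with the uniform ensemble, for every two-qubit state. The criterion of [7] can therefore be used with no assumption on the untrusted measurements.

Two questions remain. The first is the conjecture of [8] for states that need a non-uniform ensemble. By Example 1, a proof cannot work for an arbitrary ensemble, and must exploit the freedom to choose it.

The second concerns loss. Baker, Wollmann, Pryde and Wiseman [20] extended (1) to projective measurements with an inefficient detector. Theorem 1 applies in that setting, but it charges for the no-click outcome and so gives a weaker condition. We do not know whether their criterion holds for POVMs at the same efficiency.

## Appendix A: Proof of Lemma 1

### A.1 Preliminaries

Write $r=z_0e$, where $e$ is a unit vector and $z_0=|r|\in[0,1)$. Put $x=1-2z_0\in(-1,1]$. This parameter stays fixed throughout Appendices A–C. After multiplication by $1+x=2(1-|r|)$, inequality (3) reads

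$$
\Lambda(f):=(1+x)M_1(f)-x\,c(f)+\frac{1-x^2}2\,e\cdot b(f)\ \ge\ (1+x)f(z_0e). \tag{4}
$$

Averaging $f$ over rotations about $e$ preserves convexity and changes neither side of (4). We may therefore assume that $f=F(z,u)$, where $z$ is the coordinate along $e$ and $u\ge0$ is the distance from the axis.

The function $F(\cdot,0)$ is convex. On a line that meets the axis at a right angle, $f$ is even and convex. Hence $F(z,\cdot)$ is locally Lipschitz, and its right derivative $\partial_uF(z,\cdot)$ is nonnegative and nondecreasing.

### A.2 Splitting the Functional

For $z\in[-1,1]$ and $R\in[0,1]$, define the kernel

$$
K(z,R)=\frac12+\frac{x(2-6R^2)+(1-x^2)\,z\,(3-R^2)}{(1+R^2)^3}. \tag{5}
$$

**Proposition 1.** We have

$$
\Lambda(f)=\int_{-1}^1F(z,0)\,K(z,|z|)\,dz+\int_{-1}^1\int_0^{\sqrt{1-z^2}}\partial_uF(z,u)\,K\big(z,\sqrt{z^2+u^2}\big)\,du\,dz. \tag{6}
$$

*Proof.* Let $\phi(z,R)=F(z,\sqrt{R^2-z^2})$ for $|z|\le R$. Under $\mu$, the coordinate $e\cdot s$ is uniform on $[-1,1]$. Therefore

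$$
M_R(f)=\frac1{2R}\int_{-R}^R\phi(z,R)\,dz,\qquad e\cdot V_R(f)=\frac1{2R^2}\int_{-R}^Rz\,\phi(z,R)\,dz.
$$

The weight in $c(f)$ is the derivative of $16R^3/(1+R^2)^3$, so its integral over $[0,1]$ is $2$. Substituting into (4), we get $\Lambda(f)=\int_{-1}^1\Lambda_z\,dz$, where

$$
\Lambda_z=\phi(z,1)\Big(\frac{1-x}2+\frac{(1-x^2)z}4\Big)+\int_{|z|}^1\phi(z,R)\,\frac{24xR(1-R^2)+4(1-x^2)zR(5-R^2)}{(1+R^2)^4}\,dR.
$$

By (5), the coefficient of $\phi(z,1)$ equals $K(z,1)$, and the fraction in the integral equals $-\partial_RK(z,R)$. Substitute $R=\sqrt{z^2+u^2}$ and integrate by parts in $u$. The boundary term at $R=1$ cancels the first summand, and the one at $u=0$ is $F(z,0)K(z,|z|)$. This gives (6). ∎

### A.3 Bounding the Two Terms

We prove the following statements in Appendices B and C, respectively.

**Proposition 2.** For every convex $g:\mathbb R\to\mathbb R$,

$$
\int_{-1}^1g(z)K(z,|z|)\,dz\ge(1+x)\,g(z_0).
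$$

**Proposition 3.** For every $z\in(-1,1)$ and $u_0\in[0,\sqrt{1-z^2}]$,

$$
\int_{u_0}^{\sqrt{1-z^2}}K\big(z,\sqrt{z^2+u^2}\big)\,du\ge0.
$$

**Proof of Lemma 1.** By Proposition 2, the first term of (6) is at least $(1+x)f(z_0e)$. For the second term, fix $z$ and write

$$
\partial_uF(z,u)=\int_0^\infty\mathbf 1\{\partial_uF(z,u)>h\}\,dh.
$$

Since $\partial_uF(z,\cdot)$ is nondecreasing, each set $\{u:\partial_uF(z,u)>h\}$ is a final segment of $[0,\sqrt{1-z^2}]$, possibly empty. By Fubini's theorem and Proposition 3, the inner integral in (6) is nonnegative. This proves (4). ∎

## Appendix B: Proof of Proposition 2

Let

$$
G(z)=\frac{(1+z)^2(x+z)^2}{4(1+z^2)}=\frac{(x+z)^2+2z+4x}4-\frac{x}{1+z^2}-\frac{(1-x^2)z}{2(1+z^2)}.
$$

The second derivatives of $1/(1+z^2)$ and $z/(1+z^2)$ are $(6z^2-2)/(1+z^2)^3$ and $(2z^3-6z)/(1+z^2)^3$. Hence $G''(z)=K(z,|z|)$.

Using $(1+z)^2=2(1+z^2)-(1-z)^2$ and $z_0=(1-x)/2$, we also have

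$$
G(z)-(1+x)(z-z_0)=\frac{(1-z)^2\,\big[2(1+z^2)-(x+z)^2\big]}{4(1+z^2)}. \tag{7}
$$

The right side is nonnegative, since $(x+z)^2\le2(x^2+z^2)\le2(1+z^2)$.

Let $H(z)=G(z)-(1+x)(z-z_0)_+$ on $[-1,1]$, and let $H=0$ elsewhere. Since $G\ge0$, equation (7) shows that $H\ge0$. The definition of $G$ and (7) show that $H$ and $H'$ vanish at $-1$ and at $1$. The distributional second derivative of $H$ is therefore

$$
K(z,|z|)\,\mathbf 1_{[-1,1]}(z)\,dz-(1+x)\,\delta_{z_0}.
$$

As $g''$ is a nonnegative measure, two integrations by parts give

$$
\int_{-1}^1g(z)K(z,|z|)\,dz-(1+x)g(z_0)=\int H(z)\,g''(dz)\ge0.\qquad∎
$$

## Appendix C: Proof of Proposition 3

For fixed $R$, the kernel $K(z,R)$ is nondecreasing in $z$. It is thus enough to treat $z=-\zeta$ with $\zeta\in[0,1)$. Steps 1 and 2 prove the case $u_0=0$, namely

$$
J(\zeta):=\int_0^{\sqrt{1-\zeta^2}}K\big(-\zeta,\sqrt{\zeta^2+u^2}\big)\,du\ge0\qquad\text{for all }\zeta\in[0,1). \tag{8}
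$$

Step 3 deduces the general case.

**Step 1: a quadratic form.** Put $v=1-\zeta^2\in(0,1]$ and $u=\sqrt v\,t$. Let $\omega=1+\zeta^2+vt^2$ and $I_k=\int_0^1\omega^{-k}\,dt$. By (5),

$$
\frac{J(\zeta)}{\sqrt v}=\frac12+x(8I_3-6I_2)-(1-x^2)\,\zeta\,(4I_3-I_2).
$$

Integrating the identity $\frac{d}{dt}(t\omega^{-2})=4(1+\zeta^2)\omega^{-3}-3\omega^{-2}$ over $[0,1]$ gives $4(1+\zeta^2)I_3=3I_2+\frac14$. We eliminate $I_3$ and obtain

$$
\frac{2(1+\zeta^2)J(\zeta)}{\sqrt v}=1+\zeta^2+x(1-12\zeta^2I_2)-(1-x^2)\,\zeta\Big(\frac12+2(2-\zeta^2)I_2\Big).
$$

Let $X=(1+x)/2\ge0$ and $Y=(1-x)/2\ge0$. Then $1=(X+Y)^2$, $x=X^2-Y^2$ and $1-x^2=4XY$. The right side becomes

$$
PX^2-2NX(\zeta Y)+Q(\zeta Y)^2+2(1-\zeta)^2XY,
$$

where

$$
P=3-v-12(1-v)I_2,\qquad Q=1+12I_2,\qquad N=4(1+v)I_2-1.
$$

The last summand is nonnegative. Hence (8) follows once we show that $P,Q\ge0$ and $N^2\le PQ$.

**Step 2: the form is positive semidefinite.** Since $\omega=2-v(1-t^2)$, we can expand

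$$
I_2=\sum_{k\ge0}\beta_kv^k,\qquad \beta_k=\frac{k+1}{2^{k+2}}\int_0^1(1-t^2)^k\,dt.
$$

Wallis' recursion gives

$$
\frac{\beta_{k+1}}{\beta_k}=\frac{k+2}{2k+3},\qquad \beta_0=\frac14,\quad\beta_1=\frac16,\quad\beta_2=\frac1{10}.
$$

At $v=1$ we have $I_2=\int_0^1(1+t^2)^{-2}dt=\frac14+\frac\pi8$, so $\sum_{k\ge1}\beta_k=\pi/8$. Let $S=\sum_{k\ge1}\beta_kv^k\ge0$. Then

$$
Q=4+12S.
$$

In $P$, the constant and linear terms cancel, leaving

$$
P=v^2\Big(\frac45+12\sum_{k\ge1}(\beta_{k+1}-\beta_{k+2})v^k\Big).
$$

Since

$$
\beta_{k+1}-\beta_{k+2}=\frac{(k+2)^2}{4(k+2)^2-1}\,\beta_k\ge\frac{\beta_k}4,
$$

we get $P\ge v^2(\frac45+3S)$. Similarly,

$$
N=v\Big(\frac53+6S+\sum_{k\ge1}(4\beta_{k+1}-2\beta_k)v^k\Big).
$$

The coefficients of the last series are positive, because $\beta_{k+1}>\beta_k/2$. The series is thus at most its value at $v=1$, which is $4(\frac\pi8-\frac16)-\frac\pi4=\frac\pi4-\frac23$. With $\kappa=1+\pi/4$, this gives $0\le N\le v(\kappa+6S)$. Altogether,

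$$
\frac{PQ-N^2}{v^2}\ge\Big(\frac45+3S\Big)(4+12S)-(\kappa+6S)^2=\Big(\frac{16}5-\kappa^2\Big)+12\Big(\frac95-\kappa\Big)S.
$$

As $\kappa<1.786$ and $1.786^2<3.19$, both brackets are positive. This proves (8).

**Step 3: tail integrals.** For $R_0\in[\zeta,1]$, let

$$
L(R_0)=\int_{R_0}^1K(-\zeta,R)\,\frac{R\,dR}{\sqrt{R^2-\zeta^2}}.
$$

This is the integral in Proposition 3, with $R_0^2=\zeta^2+u_0^2$. We know that $L(\zeta)=J(\zeta)\ge0$ and $L(1)=0$. Suppose that $L$ takes a negative value. Then it attains a negative minimum at some $R_0\in(\zeta,1)$, where $K(-\zeta,R_0)=0$. Monotonicity in $z$ gives $K(-R_0,R_0)\le0$.

By (5), for fixed $z$ the expression $(1+R^2)^3K(z,R)$ is a convex function of $R^2$. The set $\{R\in[0,1]:K(-R_0,R)\le0\}$ is therefore a closed interval, and it contains $R_0$. Let $R_1$ be its right endpoint. Then $K(-R_0,\cdot)$ is nonpositive on $[R_0,R_1]$ and positive on $(R_1,1]$.

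The function $\chi(R)=\sqrt{(R^2-R_0^2)/(R^2-\zeta^2)}$ is nonnegative and increasing on $[R_0,1]$. Hence $K(-R_0,R)\big(\chi(R)-\chi(R_1)\big)\ge0$ on this interval. Using monotonicity in $z$ once more, and then (8) at $R_0$, we obtain

$$
L(R_0)\ \ge\ \int_{R_0}^1K(-R_0,R)\,\chi(R)\,\frac{R\,dR}{\sqrt{R^2-R_0^2}}\ \ge\ \chi(R_1)\,J(R_0)\ \ge\ 0.
$$

This contradicts the choice of $R_0$. ∎

## Appendix D: Proofs of Observations and Corollaries from Sections 3 and 4

**Proof of Observation 1.** Fix an outcome $(w,r)$ with response function $q$, and write $r=|r|e$ with $|e|=1$. Let $t=1-2w$. Since $0\le q\le1$ and $e\cdot s$ is uniform on $[-1,1]$,

$$
w|r|-wt=\int q(s)(e\cdot s-t)\,d\mu\le\int(e\cdot s-t)_+\,d\mu=w^2.
$$

Thus $|r|\le1-w$. ∎

**Proof of Observation 2.** Let $C$ be the set of tuples $\big(\int q_i\,d\mu,\int q_i\,s\,d\mu\big)_i$ obtained from all response functions. The response functions form a convex, weak-* compact set in a finite power of $L^\infty(\mu)$. Hence $C$ is convex and compact.

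If $(w_i,w_ir_i)_i\notin C$, strict separation gives affine functions $\ell_i$ with

$$
\sum_iw_i\ell_i(r_i)>\sup_q\sum_i\int q_i\ell_i\,d\mu=\int\max_i\ell_i\,d\mu.
$$

The convex function $f=\max_i\ell_i$ then violates the hypothesis. ∎

**Proof of Corollary 1.** Alice's filter $\rho_\theta^{-1/2}$ turns the state into a Werner state of visibility $p>1/2$, up to a local unitary. Bob can therefore steer her [1].

For the other direction, it suffices by Theorem 2 to check (1). This check is due to [7], and we include it for completeness. Let $\alpha=\cos2\theta$, $\gamma=(1-p^2)/(1-p^2\alpha^2)$ and $t=\sqrt{1-\gamma}$. The canonical form has $a=(0,0,\alpha\gamma)$ and $T=\operatorname{diag}(t,-t,t^2/p)$. With $y=n_3^2\in[0,1]$, the left side of (1) is the concave function

$$
h(y)=\alpha^2\gamma^2y+2t\sqrt{1-\alpha^2\gamma y}.
$$

It satisfies

$$
1-h(1)=\frac{(1-\alpha^2)\big[\alpha^2p^3(2-p)-(2p-1)\big]}{(1-p^2\alpha^2)^2}\ge0,
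\qquad h'(1)=\alpha^2\gamma(\gamma-p).
$$

The inequality $\gamma\ge p$ is equivalent to $\alpha^2p^3\ge p^2+p-1$. This follows from the hypothesis, because

$$
2p-1-(2-p)(p^2+p-1)=(1-p)^2(1+p)\ge0.
$$

So $h$ is nondecreasing on $[0,1]$, and $h\le h(1)\le1$. ∎

**Proof of Corollary 2.** It suffices to consider rank-one POVMs $E_i=m_i|\psi_i\rangle\langle\psi_i|$, for which $\sum_im_i=d$. An outcome of positive probability has

$$
\frac{w_i}{1-|r_i|}=\frac{m_i(\operatorname{tr}\tau_{\psi_i})^2}{2\lambda_{\min}(\tau_{\psi_i})}\le\frac{2m_i}d.
$$

The cost is at most $2$, and Theorem 1 applies. ∎

**Proof of Corollary 3.** Write $E_i=w_i(\mathbb 1+r_i\cdot\vec\sigma)$. Since $\sum_iE_i=\mathbb 1$, the ensemble $(w_i,r_i)_i$ is centered. Moreover, $(\operatorname{tr}E_i)^2/\lambda_{\min}(E_i)=4w_i/(1-|r_i|)$, so its cost is at most $2$. Theorem 1 gives response functions with

$$
E_i=\int q_i(s)\,(\mathbb 1+s\cdot\vec\sigma)\,d\mu(s).
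$$

Every member of the family is thus a post-processing of the single POVM $(\mathbb 1+s\cdot\vec\sigma)\,d\mu(s)$.

For the second statement, the adjoint channel maps $p(\mathbb 1+n\cdot\vec\sigma)$ to $p\big((1+t\cdot n)\mathbb 1+D^{\mathsf T}n\cdot\vec\sigma\big)$. This is (2) with $a=t$ and $T=D^{\mathsf T}$. After discarding zero effects, the computation in the proof of Theorem 2 places the image of every rank-one POVM in the family above. General POVMs follow by merging outcomes. ∎
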